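\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\AGL}{AGL}

\title{A short proof that dihedral groups of squarefree order are DCI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group $R$ is a DCI group if isomorphic Cayley digraphs on $R$ always
have connection sets that are equivalent under $\Aut(R)$. Morris proved that
$D_{2pq}$ and $D_{2pqr}$ are DCI groups for distinct odd primes $p,q,r$, and
this has since been extended to all dihedral groups of squarefree order.

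We give a short proof of the general result. After a known reduction, which we
include, it consists of one induction that removes the largest prime. It needs
neither Schur ring calculations nor the DCI property of cyclic groups.
\end{abstract}

\maketitle

\section{Introduction}

The Cayley Isomorphism problem asks for which groups the isomorphisms between
Cayley (di)graphs are all accounted for by group automorphisms. For a finite
group $R$ and $S\subseteq R$, the digraph $\Cay(R,S)$ has vertex set $R$ and
arcs $(r,sr)$ for $r\in R$ and $s\in S$. Colouring the elements of $S$, and
with them the arcs, gives a Cayley colour digraph. We call $R$ a \emph{DCI
group} if $\Cay(R,S)\cong\Cay(R,T)$ implies that some automorphism of $R$ takes
$S$ to $T$. We call it a \emph{CI$^{(2)}$ group} if the same holds for colour
digraphs, with all maps preserving colours.

Muzychuk~\cite{Muz95} proved that cyclic groups of squarefree order are DCI
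groups. Among dihedral groups, Babai~\cite{Babai} dealt with $D_{2p}$,
Dobson~\cite{Dob02} with $D_{2n}$ under arithmetic conditions on $n$, and
Dobson, Morris and Spiga~\cite{DMS} with $D_{6p}$. Morris~\cite{Morris} then
settled $D_{2pq}$ and $D_{2pqr}$. The result we prove contains hers.

\begin{thm}\label{main}
If $n$ is odd and squarefree, then the dihedral group $D_{2n}$ of order $2n$ is
a CI\/$^{(2)}$ group, and hence a DCI group. In particular, $D_{2pq}$ and
$D_{2pqr}$ are DCI groups for all distinct odd primes $p,q,r$.
\end{thm}

The statement is not new. Kov\'acs and Somlai~\cite{KS} were the first to prove
that all these groups are DCI, by analysing the Schur rings of solvable
overgroups of $D_{2n}$. Dobson and Morris~\cite{DM} gave a second proof, which
also covers other families of groups. It uses the $5/2$-closure, and
conjugations that allow primes to be switched in a chain of block systems.

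Like those proofs, ours starts from Babai's criterion. Permutations act on the
right, and $a^g=g^{-1}ag$.

\begin{defn}[Wielandt]
The \emph{$2$-closure} $G^{(2)}$ of $G\le\Sym(\Omega)$ is the group of all
permutations of $\Omega$ that preserve every orbit of $G$ on
$\Omega\times\Omega$.
\end{defn}

\begin{lem}[Babai~\cite{Babai}]\label{babai}
A finite group $R$, in its right regular representation, is a CI\/$^{(2)}$
group if every regular subgroup $Q\cong R$ of $\Sym(R)$ is conjugate to $R$ in
$\langle R,Q\rangle^{(2)}$.
\end{lem}

The obstacle to an induction, emphasised in~\cite{DM}, is that elements of the
$2$-closure of a quotient action need not lift. We therefore do not conjugate
in the $2$-closure until the last step. Instead we construct an isomorphism
$\varphi\colon Q\to R$ such that, for some point $x$ and every $a\in Q$, the
points $xa$ and $x\varphi(a)$ lie in one orbit of the stabiliser of $x$. We
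require this not only in $\langle R,Q\rangle$ but in a whole family of its
subgroups, and in this stronger form the statement lifts from a quotient. This
induction, in Sections~\ref{sec-adm} and~\ref{sec-lift}, is the contribution of
the paper. It replaces the case analysis of~\cite{Morris}, the Schur ring
analysis of~\cite{KS}, and the $5/2$-closure and switching arguments
of~\cite{DM}.

The other ideas are borrowed. Section~\ref{sec-prelim} condenses an argument
that goes back to P\'alfy~\cite{Palfy} and Muzychuk~\cite{Muz99} for cyclic
groups, and was adapted to dihedral groups in~\cite[Section~3]{KS}
and~\cite{DMMS}. The device of comparing point stabilisers in a normal
$p$-subgroup comes from Dobson~\cite{Dob95}, and versions of it appear
in~\cite{DM,KS,Morris}.

\section{Preliminaries: a minimal group and its invariant partitions}
\label{sec-prelim}

We write $X_y$ for the stabiliser in a group $X$ of a point $y$, and $X_B$ for
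the setwise stabiliser of a set $B$. If $X$ preserves $B$, then $X|_B$ is the
group that it induces on $B$. For partitions, $\mathcal A\prec\mathcal B$ means
that $\mathcal A$ properly refines $\mathcal B$.

Apart from Lemma~\ref{babai} and elementary group theory, we rely on three
published results.

\begin{thm}[Schur, Wielandt; {\cite[Theorems 25.3 and 25.6]{Wielandt}}]
\label{Bgroup}
A primitive group of composite degree that contains a regular cyclic or
dihedral subgroup is $2$-transitive.
\end{thm}

\begin{lem}[P\'alfy {\cite[Lemma 2.1]{Palfy}}; see also {\cite[Section 3]{DMMS}}]
\label{palfy}
Let $X$ be a $2$-transitive group of squarefree composite degree $m$ that does
not contain $\Alt(m)$. Then for some prime $p\mid m$, the Sylow $p$-subgroups
of $X$ have order $p$.
\end{lem}

This prime is necessarily odd. Otherwise $X$ would have a nontrivial normal
subgroup of odd order and index $2$, which by primitivity would be transitive
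on an even number of points. Lemma~\ref{palfy} is our only use of the
classification of finite simple groups.

\begin{thm}[Schur--Zassenhaus]\label{SZ}
Let $V$ be a normal Sylow $p$-subgroup of a finite group $X$. Then $V$ has a
complement $H$ in $X$, and for any such $H$, every $p'$-subgroup of $X$ is
conjugate under $V$ to a subgroup of $H$. Consequently
$Y=(Y\cap V)(Y\cap H)$ for every $Y\trianglelefteq X$.
\end{thm}

\begin{notn}\label{notn}
From now on:
\begin{itemize}
\item $n\ge1$ is odd and squarefree, and $\Omega$ is a set of cardinality $2n$;
\item $R$ and $Q$ are regular subgroups of $\Sym(\Omega)$ isomorphic to
$D_{2n}$, where $D_2$ is the group of order $2$;
\item for each prime $p\mid n$, $R_p$ and $Q_p$ are the unique subgroups of
order $p$ in $R$ and $Q$;
\item $G=\langle R,Q\rangle$, and $G$ is \emph{minimal}, meaning that
$G=\langle R,Q^g\rangle$ for every $g\in G$.
\end{itemize}
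\end{notn}

Minimality can always be arranged: replace $Q$ by a conjugate $Q^g$, with
$g\in\langle R,Q\rangle$, for which $|\langle R,Q^g\rangle|$ is least. After
that, replacing $Q$ by a conjugate in $G$ affects neither $G$ nor its
minimality.

\begin{lem}\label{prime-steps}
Use Notation~\ref{notn}. Let $\mathcal A\prec\mathcal B$ be $G$-invariant
partitions with no $G$-invariant partition strictly between them. Then the
number $m$ of blocks of $\mathcal A$ in a block of $\mathcal B$ is prime.
\end{lem}

\begin{proof}
Suppose that $m$ is composite. Let the blocks of $\mathcal A$ have cardinality
$k$, so that $\gcd(k,m)=1$. For $B\in\mathcal B$, the group $R_B$ has order
$km$, so it has a cyclic or dihedral subgroup of order $m$. Stabilisers in $R$
of blocks of $\mathcal A$ have order $k$, so this subgroup is regular on the
$m$ blocks of $\mathcal A$ in $B$. In particular, for each odd prime $p\mid m$,
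the group $R_p$ fixes every $B\in\mathcal B$ and has $m/p$ orbits of length $p$
on these $m$ blocks. The same holds for $Q_p$.

It is enough to find such a $p$, and $g\in G$, for which $R_p$ and $Q_p^g$ have
the same orbits on $\mathcal A$. Indeed, those orbits are then permuted by
$\langle R,Q^g\rangle=G$, and give an invariant partition strictly between
$\mathcal A$ and $\mathcal B$.

For the rest of the proof we replace all groups by the groups they induce on
$\mathcal A$, and view each $B\in\mathcal B$ as a set of $m$ points. Let $K$ be
the kernel of $G$ on $\mathcal B$. The group $G_B|_B$ is primitive, so it is
$2$-transitive by Theorem~\ref{Bgroup}. Up to permutation isomorphism it does
not depend on $B$.

\smallskip
\textbf{Case 1. $G_B|_B$ does not contain $\Alt(B)$.}
Take $p$ from Lemma~\ref{palfy}, and $g\in K$ such that $R_p$ and $Q_p^g$ lie
in one Sylow $p$-subgroup $S$ of $K$. For every $B$ the group $S|_B$ has order
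$p$, so $R_p|_B=S|_B=Q_p^g|_B$, as required.

\smallskip
\textbf{Case 2. $G_B|_B$ contains $\Alt(B)$.}
Let $p$ be any odd prime dividing $m$, and write $R_p=\langle\rho\rangle$ and
$Q_p=\langle\sigma\rangle$. As $K\ne1$, it contains a minimal normal subgroup
$N$ of $G$. Each $N|_B$ is a nontrivial normal subgroup of $G_B|_B$, and
$m\ge6$, so $N|_B\ge\Alt(B)$. Hence $N=T_1\times\dots\times T_t$ with each
$T_i$ nonabelian simple, and $N|_B=\Alt(B)$. Thus on each $B$ exactly one $T_i$
acts nontrivially, and it acts faithfully as $\Alt(B)$.

For each $i$, choose $B_i\in\mathcal B$ on which $T_i$ acts nontrivially. On
$B_i$, the permutations $\rho$ and $\sigma$ have the same cycle type, and
$\rho$ commutes with an odd permutation that exchanges two of its cycles. So
there is $g_i\in T_i$ such that $\sigma^{g_i}$ agrees with $\rho$ on $B_i$. Put
$g=g_1\cdots g_t$ and $z=\sigma^g\rho^{-1}\in K$. Then $z$ is trivial on every
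$B_i$. It normalises $T_i$, the only factor acting nontrivially on $B_i$, and
so it centralises $T_i$, because $T_i$ is faithful on $B_i$. Therefore $z$
centralises $N|_B=\Alt(B)$ for every $B$. This forces $z=1$, so $Q_p^g=R_p$.
\end{proof}

\begin{lem}\label{sylow}
Use Notation~\ref{notn} with $n>1$, and let $p$ be the largest prime divisor of
$n$. Then $G$ has a normal Sylow $p$-subgroup $V$, and the orbits of $V$ have
length $p$. The groups induced by $R$, $Q$ and $G$ on the set of these orbits
satisfy Notation~\ref{notn}, with $n/p$ in place of $n$.
\end{lem}

\begin{proof}
Let $V$ be a Sylow $p$-subgroup containing $R_p$, and let $y\in\Omega$. Take a
maximal chain of $G$-invariant partitions, and let
$\{y\}=B_0\subset\dots\subset B_t=\Omega$ be their blocks containing $y$. By
Lemma~\ref{prime-steps}, the ratios $|B_i|/|B_{i-1}|$ are the distinct primes
dividing $2n$. The index $|V_{B_i}:V_{B_{i-1}}|$ is a power of $p$ that is at
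most $|B_i|/|B_{i-1}|$. Multiplying these indices gives $|yV|\le p$.

Choose $g\in G$ with $Q_p^g\le V$. Then $R_p$, $Q_p^g$ and $V$ have the same
orbits, and on each orbit they induce the same group of order $p$. Let
$E\le\Sym(\Omega)$ be the direct product of these groups, one for each orbit.
Since $E$ is determined by $R_p$ and also by $Q_p^g$, it is normalised by
$\langle R,Q^g\rangle=G$. So $E\cap G$ is a normal $p$-subgroup of $G$
containing $V$, and hence equals $V$.

On the $2n/p$ orbits of $V$, the groups $R$ and $Q$ induce regular copies of
$R/R_p$ and $Q/Q_p$. Minimality passes to homomorphic images.
\end{proof}

\begin{cor}\label{sign}
Use Notation~\ref{notn}. There is a homomorphism
$\varepsilon\colon G\to\{\pm1\}$ that is trivial on every point stabiliser, and
takes the value $-1$ on every involution of $R$ and of $Q$.
\end{cor}

\begin{proof}
Repeated use of Lemma~\ref{sylow} gives a $G$-invariant partition with two
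blocks. Let $\varepsilon$ record whether these are exchanged. It is nontrivial
on the transitive groups $R$ and $Q$, each of which has only one subgroup of
index $2$.
\end{proof}

Thus each $r\in R$ acts on $R_p$ by raising to the power $\varepsilon(r)$, and
the same function $\varepsilon$ describes the action of $Q$ on $Q_p$.

\section{Admissible subgroups}\label{sec-adm}

We now introduce the family of subgroups that the induction carries along.

\begin{defn}
Use Notation~\ref{notn}, and let $x\in\Omega$. A subgroup $L\le G$ is
\emph{admissible at $x$} if $G_x$ normalises $L$, and both $L\cap R$ and
$L\cap Q$ are transitive on $xL$. The second condition says that
\[
L=L_x(L\cap R)=L_x(L\cap Q).
\]
An isomorphism $\varphi\colon Q\to R$ is \emph{good at $x$} if
\[
x\varphi(a)\in xaL_x
\]
whenever $L$ is admissible at $x$ and $a\in L\cap Q$.
\end{defn}

The group $G$ is admissible at every point, and in the end it is the only
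admissible group we need. The others are there because an element of $G_x$
supplied by induction may act on the orbits of $V$ with unwanted multipliers.
The next lemma provides a smaller admissible group in which this cannot happen.

\begin{lem}\label{shrink}
Use Notation~\ref{notn} with $n>1$, and take $p$ and $V$ from
Lemma~\ref{sylow}. Let $\rho$ and $\sigma$ be generators of $R_p$ and $Q_p$
with $x\rho=x\sigma$. Suppose that $L$ is admissible at $x$, that $\rho\in L$,
and that $a\in L\cap Q$ is such that $L_x\cap V$ fixes $xa$. Then some $M\le L$
is admissible at $x$, contains $a$ and $\sigma$, and satisfies
\[
y\sigma^g=y\rho\qquad\text{for all $y\in xM$ and $g\in M_x$.}
\]
\end{lem}

\begin{proof}
Since $|L\cap Q|=|xL|=|L\cap R|$ is divisible by $p$, we have $\sigma\in L$.
Put $W=L\cap V\trianglelefteq L$. Then $W_x$ is normal of index $p$ in the
$p$-group $W$, and $W/W_x$ is generated by the common image of $\rho$ and
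$\sigma$.

Let $N$ be the normaliser of $W_x$ in $L$. For $g\in L$ we have
$W_{xg}=(W_x)^g$, so $g\in N$ if and only if $W_x$ fixes $xg$. Hence $N$
contains $L_x$, $\sigma$ and $a$, and $W_x$ fixes $xN$ pointwise. From
$L_x\le N\le L$ we also get $N=L_x(N\cap R)=L_x(N\cap Q)$, so $N\cap R$ and
$N\cap Q$ are transitive on $xN$.

Let $M$ be the subgroup of those $g\in N$ that act on $W/W_x$ by raising to the
power $\varepsilon(g)$. The group $G_x$ normalises $L$, $W$ and $W_x$, and
therefore normalises $N$ and $M$. Using $\rho$ as the generator of $W/W_x$
shows that $N\cap R\le M$, and using $\sigma$ shows that $N\cap Q\le M$. So $M$
is admissible at $x$ and contains $a$ and $\sigma$.

Finally, if $g\in M_x$ then $\varepsilon(g)=1$, so $g$ centralises $W/W_x$.
Thus $\sigma^g\rho^{-1}$ lies in $W_x$, and fixes every point of $xM$.
\end{proof}

\section{Lifting a good isomorphism}\label{sec-lift}

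\begin{prop}\label{good}
Use Notation~\ref{notn}. After $Q$ is replaced by a suitable conjugate in $G$,
there are a point $x$ and an isomorphism $\varphi\colon Q\to R$ that is good at
$x$.
\end{prop}

\begin{proof}
We use induction on $n$. If $n=1$ then $Q=R$, and the identity map is good. Let
$n>1$, take $p$ and $V$ from Lemma~\ref{sylow}, and let $\mathcal B$ be the set
of orbits of $V$. In this proof ``block'' means a member of $\mathcal B$, and
bars denote images in $\Sym(\mathcal B)$. By induction, after conjugating $Q$
we have a block $B$ and an isomorphism $\psi\colon\overline Q\to\overline R$
that is good at $B$.

\smallskip
\textbf{The choice of $x$ and $\varphi$.}
Let $R^*$ and $Q^*$ be subgroups of index $p$ in $R$ and $Q$. By
Theorem~\ref{SZ}, $V$ has a complement $H$ in $G$ that contains $R^*$. After
conjugating $Q$ by an element of $V$, which does not change $\overline Q$, we
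also have $Q^*\le H$. The group $H_B|_B$ normalises $V|_B$, so it is a
$p'$-subgroup of $\AGL(1,p)$ and fixes some point $x\in B$. Thus $H_B=H_x$. It
follows that $G_x=V_xH_x$, and that the orbit $xH$ has at most one point in
each block.

Choose generators $\rho$ of $R_p$ and $\sigma$ of $Q_p$ with $x\rho=x\sigma$.
Since $Q^*$ and $R^*$ map isomorphically onto $\overline Q$ and $\overline R$,
we can lift $\psi$ to an isomorphism $\varphi\colon Q^*\to R^*$. Extend it to
$Q$ by
\[
\varphi(b\sigma^i)=\varphi(b)\rho^i\qquad(b\in Q^*,\ 0\le i<p).
\]
This is an isomorphism $Q\to R$, because $b$ and $\varphi(b)$ either both have
order $2$ and invert $\sigma$ and $\rho$ respectively, or both have odd order
and centralise them.

\smallskip
\textbf{Claim.}
\emph{If $L$ is admissible at $x$ and $a=b\sigma^i\in L\cap Q$ with $b\in Q^*$,
then there is $g\in L_x$ with $xbg=x\varphi(b)$. In particular, $xag$ and
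$x\varphi(a)$ lie in the same block.}

\smallskip
Since $R_B=R_p$, we have
\begin{equation}\label{stabs}
G_B=G_xR_p\qquad\text{and}\qquad L_B=L_x(L\cap R_p).
\end{equation}
So the stabilisers of $B$ in $\overline G$ and $\overline L$ are the images of
$G_x$ and $L_x$, and $\overline L$ is admissible at $B$. As
$\overline b=\overline a\in\overline L\cap\overline Q$ and $\psi$ is good,
there is $g\in L_x$ with $Bbg=B\varphi(b)$. Now
$L_x\trianglelefteq G_x=V_xH_x$, so $L_x=(L_x\cap V)(L_x\cap H)$ by
Theorem~\ref{SZ}. Since $V$ fixes every block, we may take $g\in L_x\cap H$.
Then $xbg$ and $x\varphi(b)$ are points of $xH$ in the same block, so they are
equal. This proves the claim.

\smallskip
Now let $L$ be admissible at $x$, and let $a=b\sigma^i\in L\cap Q$ with
$b\in Q^*$. We show that $x\varphi(a)\in xaL_x$.

\smallskip
\textbf{Case 1. $L_x\cap V$ moves $xa$.}
Then the $p$-group $L_x\cap V$ is transitive on the block containing $xa$. With
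$g$ as in the claim, this block contains $x\varphi(a)g^{-1}$. Hence
$x\varphi(a)\in xa(L_x\cap V)g\subseteq xaL_x$.

\smallskip
\textbf{Case 2. $L_x\cap V$ fixes $xa$, and $\rho\in L$.}
Take $M$ from Lemma~\ref{shrink}, and apply the claim to $M$ in place of $L$.
This gives $g\in M_x\le L_x$ with $xbg=x\varphi(b)$. Both $b$ and $\sigma^g$
lie in $M$, and $\sigma^g$ agrees with $\rho$ on $xM$. Therefore
\[
xag=xbg(\sigma^g)^i=xbg\rho^i=x\varphi(b)\rho^i=x\varphi(a).
\]

\smallskip
\textbf{Case 3. $\rho\notin L$.}
By \eqref{stabs} we have $L_B=L_x$, so $xL$ has at most one point in each
block. Cases~1 and~2 have already proved the assertion for the admissible group
$G$. Since $G_x$ normalises $L$, this gives
\[
x\varphi(a)\in xaG_x\subseteq xLG_x=xG_xL=xL.
\]
With $g$ as in the claim, $xag$ and $x\varphi(a)$ are points of $xL$ in the
same block, so they are equal.
\end{proof}

The main theorem follows by taking $L=G$.

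\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ and $Q_0$ be regular subgroups of $\Sym(\Omega)$ isomorphic to
$D_{2n}$. By Proposition~\ref{good}, there is a conjugate $Q$ of $Q_0$ in
$\langle R,Q_0\rangle$ for which Notation~\ref{notn} holds and some isomorphism
$\varphi\colon Q\to R$ is good at a point $x$. Define $\beta\in\Sym(\Omega)$ by
\[
(xa)\beta=x\varphi(a)\qquad(a\in Q).
\]
Then $c\beta=\beta\varphi(c)$ for every $c\in Q$, so $Q^\beta=R$.

Every ordered pair of points has the form $(xc,xac)$ with $a,c\in Q$. Since $G$
is admissible, there is $g\in G_x$ with $xag=x\varphi(a)$. Hence
\[
(xc,xac)\beta=(x,x\varphi(a))\varphi(c)=(x,xa)g\varphi(c)
=(xc,xac)\,c^{-1}g\varphi(c).
\]
As $c^{-1}g\varphi(c)\in G$, this shows that
$\beta\in G^{(2)}\le\langle R,Q_0\rangle^{(2)}$. So $Q_0$ is conjugate to $R$
in $\langle R,Q_0\rangle^{(2)}$, and Lemma~\ref{babai} applies.
\end{proof}

\begin{thebibliography}{99}

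\bibitem{Babai}
L.~Babai, \emph{Isomorphism problem for a class of point-symmetric structures},
Acta Math. Acad. Sci. Hungar. \textbf{29} (1977), 329--336.

\bibitem{Dob95}
E.~Dobson, \emph{Isomorphism problem for Cayley graphs of $\mathbb Z_p^3$},
Discrete Math. \textbf{147} (1995), 87--94.

\bibitem{Dob02}
E.~Dobson, \emph{On the Cayley isomorphism problem}, Discrete Math.
\textbf{247} (2002), 107--116.

\bibitem{DM}
T.~Dobson and J.~Morris, \emph{Using a new class of group closure on the Cayley
Isomorphism problem}, arXiv:2612.07956 (2026).

\bibitem{DMMS}
T.~Dobson, J.~Morris, M.~Muzychuk and P.~Spiga, \emph{More CI-groups with
respect to ternary relational structures}, arXiv:2602.08802 (2026).

\bibitem{DMS}
E.~Dobson, J.~Morris and P.~Spiga, \emph{Further restrictions on the structure
of finite DCI-groups: an addendum}, J. Algebraic Combin. \textbf{42} (2015),
959--969.

\bibitem{KS}
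I.~Kov\'acs and G.~Somlai, \emph{Dihedral groups of square-free order are
DCI-groups}, arXiv:2509.02778 (2025).

\bibitem{Morris}
J.~Morris, \emph{Dihedral groups of order $2pq$ or $2pqr$ are DCI},
arXiv:2311.12277 (2023).

\bibitem{Muz95}
M.~Muzychuk, \emph{\'Ad\'am's conjecture is true in the square-free case},
J. Combin. Theory Ser.~A \textbf{72} (1995), 118--134.

\bibitem{Muz99}
M.~Muzychuk, \emph{On the isomorphism problem for cyclic combinatorial
objects}, Discrete Math. \textbf{197/198} (1999), 589--606.

\bibitem{Palfy}
P.~P. P\'alfy, \emph{Isomorphism problem for relational structures with a
cyclic automorphism}, European J. Combin. \textbf{8} (1987), 35--43.

\bibitem{Wielandt}
H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
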